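\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\Large The hitting time for monochromatic Hamiltonian Berge-cycles\\ in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $c\le r-1$ and large $n$, every $c$-edge coloring of the complete $r$-uniform hypergraph on $n$ vertices is known to contain a monochromatic Hamiltonian Berge-cycle. We determine when a random hypergraph acquires this property. For all fixed $2\le c\le r-1$, with probability tending to one, the random $r$-uniform hypergraph process acquires it at the first step at which every set of $c$ vertices lies in at least $c+1$ edges. In particular, the sharp threshold for $r-1$ colors is $(r-1)\log n/n$. We also find the hitting time for monochromatic Hamiltonian Berge-paths.

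\medskip
\noindent{\small Keywords: Hamiltonian Berge-cycle, Ramsey property, Random hypergraph, Hitting time.}\\
{\small AMS subject classification: 05C80, 05C65, 05C45, 05D10.}
\end{abstract}

\section{Introduction}

Let $H$ be an $r$-uniform hypergraph, or \emph{$r$-graph}, on $n$ vertices. A \emph{Hamiltonian Berge-cycle} of $H$ consists of a cyclic ordering $v_1,\ldots,v_n$ of the vertices and distinct edges $e_1,\ldots,e_n$ with $v_i,v_{i+1}\in e_i$. A \emph{Hamiltonian Berge-path} is defined in the same way, with a linear ordering and $n-1$ edges. We write $\delta_c(H)$ for the minimum number of edges containing a set of $c$ vertices. In the random $r$-graph $H^r(n,p)$ each $r$-set is an edge independently with probability $p$. The \emph{random $r$-graph process} $H(0),H(1),\ldots$ starts with no edges and adds the $r$-sets one at a time in a uniformly random order. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

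Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp \cite{GLSS} conjectured that, for large $n$, every coloring of the edges of the complete $r$-graph $K_n^r$ with $r-1$ colors has a monochromatic Hamiltonian Berge-cycle, and they proved this for $r=3$. An asymptotic version was obtained in \cite{GSS} and the case $r=4$ in \cite{MO}. The full conjecture was proved by Omidi \cite{Om}. It is natural to ask for the threshold of this Ramsey property in random hypergraphs.

For one color the answer is known. Bal, Berkowitz, Devlin and Schacht \cite{BBDS} showed that the process a.a.s.\ has a Hamiltonian Berge-cycle as soon as its minimum degree is two. This extends the classical result for graphs \cite{AKS,Bo}; see \cite{CEP} for a resilience version. For several colors, Bennett, DeBiasio, Dudek and English \cite{BDDE} found almost spanning monochromatic components and long monochromatic cycles in $H^r(n,p)$ whenever $pn^{r-1}\to\infty$; see also \cite{BD}. Their results allow an error of $o(n)$ vertices. To our knowledge, the threshold for a monochromatic Hamiltonian Berge-cycle was not known for any number $c\ge2$ of colors. We solve this problem for all $r$ and $c$ by finding the exact hitting time.

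There is a local obstruction. Suppose that $\{v_1,\ldots,v_c\}$ lies in at most $c$ edges. Give these edges distinct colors, and give every other edge $e$ a color $i$ such that $v_i\notin e$. Then $v_i$ lies in at most one edge of color $i$, so no color has a Hamiltonian Berge-cycle. If $\{v_1,\ldots,v_c\}$ lies in no edge, then no color even has a spanning component. Our main result says that nothing else delays the process.

\begin{theorem}\label{main}
Let $2\le c\le r-1$ be fixed. A.a.s.\ the following hold at every step $t$ of the random $r$-graph process.
\begin{itemize}
\item[\rm(i)] Every $c$-edge coloring of $H(t)$ has a monochromatic Hamiltonian Berge-cycle if and only if $\delta_c(H(t))\ge c+1$.
\item[\rm(ii)] Every $c$-edge coloring of $H(t)$ has a monochromatic Hamiltonian Berge-path if and only if $\delta_c(H(t))\ge 1$.
\end{itemize}
\end{theorem}

For $c\ge r$, even $K_n^r$ has a $c$-edge coloring with no monochromatic Hamiltonian Berge-cycle, by the above obstruction with $r$ colors. So Theorem~\ref{main}(i) and \cite{BBDS} cover every case in which the question arises.

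\begin{corollary}\label{cor}
Let $2\le c\le r-1$ and $x\in\mathbb R$ be fixed. If $p\binom{n-c}{r-c}=c\log n+c\log\log n+x$, then the probability that every $c$-edge coloring of $H^r(n,p)$ has a monochromatic Hamiltonian Berge-cycle tends to
\[
\exp\left(-\frac{c^c}{(c!)^2}\,e^{-x}\right).
\]
If $p\binom{n-c}{r-c}=c\log n+x$, then the corresponding probabilities for Hamiltonian Berge-paths and for spanning components both tend to $\exp(-e^{-x}/c!)$.
\end{corollary}

Thus each additional color multiplies the threshold by a factor of order $n$. We deduce both statements from the next theorem, in which only the edges that arrive well before the threshold need to be random.

\begin{theorem}\label{strong}
Let $2\le c\le r-1$ be fixed and let $p\binom{n-c}{r-c}=(c-\frac14)\log n$. A.a.s.\ $H_0=H^r(n,p)$ has the following property. If $H\supseteq H_0$ is an $r$-graph on the same vertices with $\delta_c(H)\ge1$, then every $c$-edge coloring of $H$ has a monochromatic Hamiltonian Berge-path. If $\delta_c(H)\ge c+1$, then every such coloring has a monochromatic Hamiltonian Berge-cycle.
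\end{theorem}

The case $H=K_n^r$ and $c=r-1$ is the theorem of \cite{Om}, without its explicit bound on $n$. Throughout the paper logarithms are natural and $n$ is sufficiently large.

\section{Definitions and preliminary lemmas}

Let $V=[n]=\{1,\ldots,n\}$. The \emph{shadow} $\partial J$ of an $r$-graph $J$ on $V$ is the graph on $V$ formed by the pairs that lie in an edge of $J$. A graph is \emph{represented} in $J$ if its edges can be assigned distinct edges of $J$ containing them. For a graph $G$, let $N_G(A)$ be the union of the neighborhoods of the vertices of $A$; this set may meet $A$. Let $e_G(X,Y)$ be the number of edges with one end in $X$ and the other in $Y$. We call $G$ \emph{$s$-joined} if there is an edge between any two disjoint sets of at least $s$ vertices. In that case, if $|A|\ge s$, then fewer than $s$ vertices of $G$ lie outside $A\cup N_G(A)$.

We use the following Chernoff bounds \cite{JLR} for a sum $X$ of independent indicators with mean $\mu$. We have $\Pr(X\le\mu/2)\le e^{-\mu/8}$. Also $\Pr(X\le k)\le e^{-\mu}(e\mu/k)^k$ for $0<k\le\mu$, and $\Pr(X\ge k)\le e^{-k}$ for $k\ge7\mu$.

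\begin{lemma}[K\"uhn, Osthus and Treglown \cite{KOT}]\label{KOT}
For every $\gamma>0$ there is $\tau>0$ such that the following holds for every $0<\nu\le\tau$ and all large $n$. Let a digraph on $n$ vertices have all in-degrees and out-degrees at least $\gamma n$. Suppose that for every set $X$ with $\tau n<|X|<(1-\tau)n$, at least $|X|+\nu n$ vertices have at least $\nu n$ in-neighbors in $X$. Then the digraph has a directed Hamiltonian cycle.
\end{lemma}

Let $\nu$ tend to zero slowly, take a set $X$ that violates the hypothesis, and let $Y$ be the set of vertices with fewer than $\nu n$ in-neighbors in $X$. This gives the form that we need. It applies to graphs as well, by orienting each edge both ways.

\begin{remark}\label{hole}
In a sequence of non-Hamiltonian digraphs of order $n\to\infty$ with minimum in-degree and out-degree $\Omega(n)$, there are sets $X,Y$ of size $\Omega(n)$ such that $|X|+|Y|\ge n-o(n)$ and only $o(n^2)$ arcs go from $X$ to $Y$.
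\end{remark}

The next lemma passes from a shadow to a represented graph.

\begin{lemma}\label{rep}
Let $J$ be an $r$-graph on $V$, let $G=\partial J$ and let $A\subseteq V$. There is a spanning subgraph $G^*$ of $G$, represented in $J$, such that
\begin{align*}
e_{G^*}(X,Y)&\ge r^{-2}e_G(X,Y)-n^{3/2}&&\text{for all }X,Y\subseteq V,\\
e_{G^*}(\{v\},Y)&\ge r^{-2}e_G(\{v\},Y)-n^{1/2}&&\text{for all }v\in V\text{ and }Y\in\{A,V\setminus A\}.
\end{align*}
\end{lemma}

\begin{proof}
For each edge $xy$ of $G$ fix an edge $h(xy)\in J$ containing it. Let each edge of $J$ independently choose one of its $\binom r2$ pairs uniformly at random, and keep $xy$ if it is chosen by $h(xy)$. The resulting graph is represented in $J$. For $E\subseteq E(G)$, the number of kept edges of $E$ is a sum of independent indicators, one for each edge of $J$, with mean $|E|/\binom r2$. So it is less than $r^{-2}|E|$ with probability $e^{-\Omega(|E|)}$. Take a union bound over the at most $4^n$ sets of the first kind with $|E|\ge n^{3/2}$ and the at most $2n$ sets of the second kind with $|E|\ge n^{1/2}$.
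\end{proof}

The proof in \cite{Om} uses the fact, based on an argument of \cite{MO}, that any $m$ colors without a Hamiltonian Berge-cycle can be avoided by a set of at most $m+1$ vertices. The following lemma will give a counting version of this fact. It has one exceptional case.

\begin{lemma}\label{tree}
Let $(\Lambda,\mu)$ be a finite probability space in which every point has positive measure. For $i\in[m]$, let $X_i,Y_i\subseteq\Lambda$ be nonempty sets with $\mu(X_i)+\mu(Y_i)\ge1$. Say that a sequence of points, with repetitions allowed, \emph{serves} $i$ if it has a term in $X_i$ and, in another position, a term in $Y_i$. For $P\subseteq[m]$, let $U_P$ be the set of points occurring in sequences of length $|P|+1$ that serve every $i\in P$. Then $\mu(U_{[m]})\ge1/2$, unless $m=2$ and $X_1=Y_1$ and $X_2=Y_2$ are complementary sets of measure $1/2$.
\end{lemma}

\begin{proof}
Call $i$ \emph{pure} if $X_i=Y_i$ and this set has measure $1/2$. We first show that if $\mu(U_P)\ge1/2$ and $i\notin P$ is not pure, then $\mu(U_{P\cup\{i\}})\ge1/2$. We may assume that $\mu(Y_i)\ge1/2$. If $U_P$ meets $X_i$, then any point of $Y_i$ can be appended to a suitable sequence, so $Y_i\subseteq U_{P\cup\{i\}}$. Suppose that $U_P\cap X_i=\emptyset$. Then $U_P$ meets $Y_i$, since otherwise $X_i=Y_i=\Lambda\setminus U_P$ and $i$ is pure. Appending points of $X_i$, we see that $U_{P\cup\{i\}}$ contains the disjoint sets $X_i$ and $U_P\cap Y_i$. Its measure is therefore at least $\mu(X_i)+\mu(U_P)+\mu(Y_i)-1\ge1/2$.

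It remains to find a set $P$ that contains all pure indices and has $\mu(U_P)\ge1/2$. Let $P_0$ be the set of pure indices. Take a maximal family of disjoint pairs $\{i,j\}\subseteq P_0$ with $X_i\cap X_j\ne\emptyset$, and serve each pair by writing a common point twice. The sets $X_i$ of the unpaired indices are pairwise disjoint, so at most two indices of $P_0$ are unpaired.

If none is unpaired, append an arbitrary point. If only $i$ is unpaired, append two arbitrary points of $X_i$. If two are unpaired, then their sets are complementary. In this case, if at least one pair was formed, its repeated point serves one of the two indices, and we append two points serving the other and one arbitrary point. In all these cases $P=P_0$ works.

Finally, suppose that $P_0=\{1,2\}$, say, and that $X_1,X_2$ are complementary. Outside the exceptional case we have $m\ge3$. Take a point of $X_3$ and a point of $Y_3$, and append two points so that each of $X_1,X_2$ contains two terms. Each appended point ranges freely over $X_1$ or over $X_2$, so $P=\{1,2,3\}$ works.
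\end{proof}

Our last lemma completes a given matching to a Hamiltonian cycle. Its proof combines P\'osa's rotations \cite{Po} with the union bound over sparse subgraphs used in \cite{BKS} and \cite{BBDS}.

\begin{lemma}\label{boost}
Fix $\alpha>0$. Let $L$ be the binomial random graph on a subset of $V$ with edge probability $q$, where $\alpha\log n/n\le q=O(\log n/n)$. With probability $1-e^{-\Omega(n\log n)}$ the following holds. Let $\emptyset\ne W\subseteq V(L)$, let $M$ be a set of disjoint pairs in $W$, and let $Q$ be a set of pairs, with $|M|+|Q|\le\alpha n/2000$. Suppose that $L[W]-Q$ has a connected spanning subgraph $\Gamma$ with at most $n\log^{2/3}n$ edges such that
\begin{equation}\label{expand}
|N_\Gamma(S)\setminus V(M)|\ge4|S|\qquad\text{for all }S\subseteq W\text{ with }|S|\le n/10.
\end{equation}
Then $(L[W]-Q)\cup M$ has a Hamiltonian cycle containing $M$.
\end{lemma}

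\begin{proof}
Let $\Gamma$ be any connected graph on $W$ satisfying \eqref{expand} such that $\Gamma\cup M$ has no Hamiltonian cycle containing $M$. An \emph{$M$-path} is a path of $\Gamma\cup M$ that contains every edge of $M$ meeting it. Let $P$ be a longest $M$-path and fix one of its ends $u$. Suppose that $u\ldots yy^+\ldots v$ is a longest $M$-path and $y\in N_\Gamma(v)\setminus V(M)$. Replacing $yy^+$ by $yv$ gives a longest $M$-path with ends $u$ and $y^+$. Let $S$ be the set of ends other than $u$ of the paths obtained from $P$ by zero or more such rotations.

Let $v\in S$, let $P'$ be such a path ending in $v$, and let $y\in N_\Gamma(v)\setminus V(M)$. By maximality $y$ lies on $P'$, and its successor on $P'$ belongs to $S$. Every edge deleted in a rotation has an end in $S$. So if neither $y$ nor its neighbors on $P$ were in $S$, then $y$ would have the same neighbors on $P'$ as on $P$, a contradiction. Thus $|N_\Gamma(S)\setminus V(M)|\le3|S|$, and \eqref{expand} gives $|S|>n/10$. Now fix each $v\in S$ in turn and rotate the other end. This gives at least $n^2/200$ pairs that are the ends of a longest $M$-path. Call these pairs \emph{boosters}.

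Adding a booster closes a longest $M$-path into a cycle. If the cycle spans $W$, then it contains $M$. Otherwise some edge $yz$ of $\Gamma$ has $y$ on the cycle and $z$ off it. Delete a cycle edge at $y$ that is not in $M$, and append $z$ and its partner in $M$, if it has one. This gives a longer $M$-path. In particular, no booster is an edge of $\Gamma$.

At least $n^2/300$ boosters lie outside $Q$, and there are at most $2^nn^{\alpha n/500}$ choices of $W,M,Q$. Consider the event that, for some such choice, $L$ contains a graph $\Gamma$ as above with at most $2n\log^{2/3}n$ edges but none of its boosters outside $Q$. Its probability is at most
\[
2^nn^{\alpha n/500}e^{-qn^2/300}\sum_{j\le2n\log^{2/3}n}\binom{n^2}{j}q^j=e^{-\Omega(n\log n)},
\]
because the sum is $e^{o(n\log n)}$. If this event fails, then we can start with the given graph $\Gamma$ and repeatedly add a booster from $L[W]-Q$. After at most $n$ steps we obtain the required cycle.
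\end{proof}

\section{Outline of the proof}

If a set of vertices contains a non-edge of the shadow of color $i$, then no edge containing this set has color $i$. Call a color thin if its shadow has a vertex of degree less than $\beta n$, where $\beta$ is a small constant. That one vertex excludes the color from almost all edges through it.

Suppose first that colors $1,\ldots,c-1$ are thin. Then there are a $(c-1)$-set $T$ and a small set $D$ such that every edge containing $T$ and a vertex outside $D$ has color $c$. These edges give a random graph of logarithmic degree. The task is to cover $D$, where the coloring is arbitrary. We show that the color $c$ can be chosen so that all small sets avoiding one vertex $w$ expand in its shadow (Claim~\ref{choose}). The condition on $\delta_c(H)$ is used only to provide edges at $w$. We then cover a set $Z\supseteq D$ by paths while keeping the rest of the random graph an expander (Claims~\ref{clean} and~\ref{forest}), and finish with Lemma~\ref{boost}.

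Now suppose that at least two colors are not thin. If none of them has a Hamiltonian Berge-cycle, then each of their shadows has two large sets with few edges between them. By Lemma~\ref{tree}, so many $r$-sets can receive no color that one of them must be an edge of $H_0$. In the exceptional case of that lemma, the vertices split into two nearly equal parts, and we construct the cycle directly.

\section{The proof}

\noindent{\it Proof of Theorem \ref{strong}:} Put
\[
\lambda=(c-\tfrac14)\log n,\qquad \beta=100^{-r},\qquad s=\lceil n/\log^{1/5}n\rceil.
\]
Place each edge of $H_0$ in $H'$ independently with probability $\log^{-1/2}n$, and let $H''=H_0\setminus H'$. Then $H''$ is a binomial random $r$-graph with edge probability $p''=(1-o(1))p$.

Let $\ell=\lceil r^{-2}\binom{n-c-1}{r-c-1}\rceil$. For each $(c-1)$-set $T$, fix in advance pairwise disjoint families $\mathcal E_T(xy)$, one for each pair $xy$ in $V\setminus T$, each consisting of $\ell$ of the $r$-sets containing $T\cup\{x,y\}$. Such families clearly exist if $r=c+1$. Otherwise, assign each $r$-set $e\supseteq T$ to a random pair in $e\setminus T$ and apply the Chernoff bound.

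Let $L_T$ be the graph on $V\setminus T$ in which $xy$ is an edge if $H_0$ contains a member of $\mathcal E_T(xy)$. Define $L_T'$ and $L_T''$ from $H'$ and $H''$ in the same way. All three are binomial random graphs. The edge probabilities of $L_T$ and $L_T''$ are $(1-o(1))p\ell=\Theta(\log n/n)$ and are at least $r^{-2}\log n/n$. The edge probability of $L_T'$ is $\Theta(\sqrt{\log n}/n)$.

\begin{claim}\label{random}
A.a.s.\ the following hold.
\begin{itemize}
\item[\rm(P1)] Every $c$-set lies in at most $\log^2n$ edges of $H_0$.
\item[\rm(P2)] If $G_1,\ldots,G_c$ are graphs on $V$ and every edge of $H_0$ is a clique in one of them, then at most $cn^2/p=o(n^{r-c+2})$ of the $r$-sets are cliques in none of them.
\item[\rm(P3)] For every $(c-1)$-set $T$ and every $A\subseteq V\setminus T$ with $2\le|A|\le2s$, the edges of $H''$ that contain $T$ and meet $A$ cover more than $6r^2|A|$ vertices.
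\item[\rm(P4)] For every $(c-1)$-set $T$, the graphs $L_T'$ and $L_T''$ are $s$-joined, $L_T'$ has at most $n\log^{2/3}n$ edges, and $L_T$ has the property in Lemma~\ref{boost} with $\alpha=r^{-2}$.
\end{itemize}
\end{claim}

\begin{proof}
Property (P1) follows from the Chernoff bound. Property (P2) fails with probability at most $2^{c\binom n2}e^{-cn^2}$. For a given $T$, each of $L_T',L_T''$ fails to be $s$-joined with probability at most $4^n\exp(-\Omega(n\log^{1/10}n))$. The rest of (P4) follows from the Chernoff bound and Lemma~\ref{boost}, with a union bound over $T$.

For (P3), put $a=|A|$ and first let $a\le n/\log^2n$. For $v\notin T\cup A$, consider the $r$-sets consisting of $T$, one vertex of $A$, and $r-c$ vertices outside $T\cup A$ of which $v$ is the least. Let $k_v$ be their number. Then $p''k_v=O(a\log n/n)=o(1)$ and $\sum_vp''k_v=(1-o(1))a\lambda$. So the number of vertices $v$ for which one of these sets belongs to $H''$ is a sum of independent indicators with mean $(1-o(1))a\lambda$. It is at most $6r^2a$ with probability at most $n^{-(c-1/4-o(1))a}$, uniformly in $a$. The union bound over $T$ and $A$ gives
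\[
n^{c-1}\sum_{a\ge2}n^{-(c-5/4-o(1))a}=n^{3/2-c+o(1)}=o(1).
\]
Now let $n/\log^2n<a\le2s$. If (P3) fails, then the edges in question lie in a set $Y\supseteq T\cup A$ of size $7r^2a=o(n)$. There are $e^{O(a\log\log n)}$ choices of $T,A,Y$. For each choice the probability is at most $\exp(-p''a\binom{n-|Y|}{r-c})=e^{-(1-o(1))a\lambda}$. Summing over $a$ completes the proof.
\end{proof}

From now on we assume (P1)--(P4). Fix $H\supseteq H_0$ with $\delta_c(H)\ge1$ and a coloring of its edges with colors $1,\ldots,c$. Let $H_i$ consist of the edges of color $i$, and put $G_i=\partial H_i$. Call $i$ \emph{thin} if $G_i$ has a vertex $a_i$ of degree less than $\beta n$, and \emph{thick} otherwise. For a set $I$ of at most $c-1$ thin colors, choose an $|I|$-set $T_I$ containing $a_i$ for all $i\in I$, and put
\[
D_I=T_I\cup\bigcup_{i\in I}N_{G_i}(a_i).
\]
The following fact is immediate.

\begin{fact}\label{avoid}
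We have $|D_I|\le(r-2)(\beta n+1)$. A set that contains $T_I$ and a vertex outside $D_I$ is not a clique in $G_i$ for any $i\in I$.
\end{fact}

\bigskip\noindent\textbf{Case 1.} At most one color is thick.

\smallskip
Whenever the colors are named so that $1,\ldots,c-1$ are thin, we write $T=T_{[c-1]}$, $D=D_{[c-1]}$ and
\[
J=H_c\setminus\{e\in H':T\subseteq e\}.
\]
The removed edges are reserved for the last step of this case. Note that $H_c\cap H''\subseteq J$.

\begin{claim}\label{choose}
The colors can be named so that $1,\ldots,c-1$ are thin and, for some vertex $w$,
\begin{equation}\label{hall}
|N_{\partial J}(A)|\ge5r|A|\qquad\text{for all }A\subseteq V\setminus\{w\}\text{ with }|A|\le r\beta n.
\end{equation}
Moreover, $w$ lies in an edge of $H_c$, and it lies in two such edges if $\delta_c(H)\ge c+1$.
\end{claim}

\begin{proof}
Consider any naming in which $1,\ldots,c-1$ are thin. By Fact~\ref{avoid}, if $xy$ is an edge of $L_T''$ with $y\notin D$, then $T\cup\{x,y\}$ lies in an edge of $J$. Since $L_T''$ is $s$-joined, every set $A$ with $2s<|A|\le r\beta n$ satisfies
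\[
|N_{\partial J}(A)|\ge n-|A|-|D|-s\ge n/2\ge5r|A|.
\]
So it is enough to check \eqref{hall} for $|A|\le2s$.

Suppose that there is a thick color, and name it $c$. By (P1), a vertex outside $T$ has degree at least $\beta n-r\log^2n$ in $\partial J$. A vertex of $T$ is adjacent in $\partial J$ to every vertex outside $D$ that is not isolated in $L_T''$, so its degree is at least $n-|D|-s$. All these degrees exceed $10rs$, and any vertex $w$ will do.

Now suppose that all colors are thin. Write $N_i$ for the neighborhood in $\partial(H_i\cap H'')$. Call $A$ \emph{$i$-deficient} if $1\le|A|\le2s$ and $|N_i(A)|<5r|A|$. If some color has no deficient set, name it $c$. Every vertex then has at least $5r$ neighbors in $\partial J$, and so it lies in two edges of $H_c$. Again any $w$ will do.

We may therefore assume that every color has a deficient set. Choose an arbitrary $i$-deficient set $A_i$ for each $i$, and let $A_j$ be a largest one. Suppose that $|A_j|\ge2$. Take a $(c-1)$-set $T'$ that meets every $A_i$ with $i\ne j$. If $T'\cap A_j=\emptyset$, put $A=A_j$. Otherwise let $A$ be any set of $|A_j|$ vertices outside $T'$. An edge of $H''$ that contains $T'$ and meets $A$ meets every $A_i$. If its color is $i$, then it lies in $A_i\cup N_i(A_i)$. So these edges cover at most $c(5r+1)|A|\le6r^2|A|$ vertices, contrary to (P3).

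Hence every deficient set is a singleton. The union of two $i$-deficient singletons would be $i$-deficient, so each color $i$ has exactly one deficient set $\{v_i\}$. Take a $c$-set containing $v_1,\ldots,v_c$. It lies in at least $\delta_c(H)$ edges. Name a most frequent color among these edges $c$, and let $w$ be its deficient vertex. This choice has all the required properties.
\end{proof}

Choose edges $e_1,e_2\in H_c$ containing $w$, with $e_1\ne e_2$ if $\delta_c(H)\ge c+1$. Since $r\ge3$, there are distinct vertices $w_1\in e_1\setminus\{w\}$ and $w_2\in e_2\setminus\{w\}$. Put $R=e_1\cup e_2$.

For a set $Z\supseteq R$, a \emph{system} for $Z$ is a family of pairwise disjoint $3r$-sets
\[
U_z\subseteq N_{\partial J}(z)\setminus R,\qquad z\in Z\setminus\{w\}.
\]
Its \emph{support} is $U=\bigcup_zU_z$, which may meet $Z$. A system is a bipartite matching that saturates $3r$ copies of each $z\in Z\setminus\{w\}$. By \eqref{hall}, the bound $|R|\le2r$ and Hall's theorem, a system exists whenever $|Z|\le r\beta n$. Augmenting a matching leaves all matched vertices matched, so we also have the following.

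\begin{fact}\label{extend}
If $R\subseteq Z\subseteq Z'$ and $|Z'|\le r\beta n$, then the support of any system for $Z$ is contained in the support of some system for $Z'$.
\end{fact}

\begin{claim}\label{clean}
There are a set $Z\supseteq D\cup R$ with $|Z|\le r\beta n$ and a system for $Z$ with support $U$ such that $\Gamma=L_T'[V\setminus Z]$ is connected and $|N_\Gamma(S)\setminus U|\ge4|S|$ for all $S\subseteq V\setminus Z$ with $|S|\le n/10$.
\end{claim}

\begin{proof}
Write $N$ for the neighborhood in $L_T'$. Consider the sets $S_0\subseteq V\setminus(D\cup R)$ with $|S_0|\le2s$ for which $Z=D\cup R\cup S_0$ has a system whose support $U$ satisfies
\[
|N(S_0)\setminus(Z\cup U)|\le4|S_0|.
\]
Here $|Z|\le r\beta n$ by Fact~\ref{avoid}, and $|Z\cup U|\le(3r+1)r\beta n\le n/10$. The empty set qualifies. Choose $S_0$ as large as possible, together with such a system.

Since $L_T'$ is $s$-joined, every $S\subseteq V\setminus T$ with $s\le|S|\le n/10$ satisfies
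\[
|N(S)\setminus(Z\cup U)|\ge n-n/10-|S|-s>4|S|.
\]
This proves the required inequality for these sizes, and it also shows that $|S_0|<s$. If the inequality failed for a set $S\subseteq V\setminus Z$ with $|S|<s$, then $S_0\cup S$ would qualify by Fact~\ref{extend}, contrary to maximality. Finally, the inequality implies that every component of $\Gamma$ has more than $n/10$ vertices. As $L_T'$ is $s$-joined, $\Gamma$ is connected.
\end{proof}

\begin{claim}\label{forest}
There is a union $F$ of vertex-disjoint paths that contains $ww_1$ and $ww_2$ and has the following properties. The set of its interior vertices is $Z$, all its ends lie in $U$, and each of its edges meets $Z$. Moreover, $F-w$ is represented in $J\setminus\{e_1,e_2\}$.
\end{claim}

\begin{proof}
For $u\in U_z$, fix an edge $e(u)\in J$ containing $z$ and $u$. It differs from $e_1$ and $e_2$ because $u\notin R$. An edge equals $e(u)$ for at most $r$ vertices $u$. So any $k$ of the sets $U_z$ give at least $3k$ different edges. By Hall's theorem we can select three vertices from each $U_z$ so that the edges $e(u)$ of all selected vertices are distinct. Draw an arc from $z$ to each selected vertex of $U_z$.

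All in-degrees are at most one, so the directed cycles are vertex-disjoint. Delete their arcs. Every $z\in Z\setminus\{w\}$ still has out-degree at least two. The underlying graph is now a forest, and each of its components has exactly one vertex of in-degree zero. No arc enters $R$, so $w,w_1,w_2$ lie in different components. Thus adding $ww_1$ and $ww_2$ creates no cycle.

Start with the edges $ww_1$ and $ww_2$, and go through $Z\setminus\{w\}$ in an order in which all arcs point forward. When $z$ is reached, it meets at most one chosen edge. Choose one or two arcs leaving $z$ so that its degree becomes two. No later step adds an edge at $z$. A vertex outside $Z$ receives at most one edge, and only if it lies in $U$. The chosen edges form the required graph $F$.
\end{proof}

Put $W=V\setminus Z$, and let $M$ consist of the pairs of ends of the paths of $F$. Then $V(M)\subseteq U\cap W$. For each edge $xy$ of $L_T[W]$, choose $h(xy)\in H_0\cap\mathcal E_T(xy)$, taking it from $H'$ if $xy\in L_T'$. These edges are distinct, and they have color $c$ by Fact~\ref{avoid}. They differ from $e_1$ and $e_2$, which are contained in $Z$.

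Let $Q$ be the set of edges $xy$ of $L_T[W]$ for which $h(xy)$ is used in the representation of $F-w$. By the definition of $J$, no edge of $\Gamma$ belongs to $Q$. Also
\[
|M|+|Q|\le3|Z|\le3r\beta n\le n/(2000r^2).
\]
By (P4) and Claim~\ref{clean}, the graph $(L_T[W]-Q)\cup M$ has a Hamiltonian cycle containing $M$. Replace each edge of $M$ by its path in $F$. We obtain a cycle through all of $V$ whose edges other than $ww_1,ww_2$ are represented in $H_c\setminus\{e_1,e_2\}$. Assigning $e_1$ to $ww_1$ gives a Hamiltonian Berge-path of color $c$. If $\delta_c(H)\ge c+1$, then assigning $e_2$ to $ww_2$ completes it to a Hamiltonian Berge-cycle.

\bigskip\noindent\textbf{Case 2.} At least two colors are thick.

\smallskip
We show that for large $n$ there is a monochromatic Hamiltonian Berge-cycle, and hence also a path. Suppose that there are counterexamples for infinitely many $n$. All asymptotic notation below refers to this sequence, and we pass to subsequences when needed. We may assume that the thick colors are $1,\ldots,m$ for a fixed $m\ge2$. Put $I=[c]\setminus[m]$, $T=T_I$ and $D=D_I$. Then $|T|=c-m$ and $|D|\le r\beta n$.

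For $i\in[m]$, Lemma~\ref{rep} gives a graph $G_i^*$ that is represented in $H_i$ and has minimum degree $\Omega(n)$. It is not Hamiltonian. By Remark~\ref{hole} and Lemma~\ref{rep}, there are sets $X_i,Y_i$ of size $\Omega(n)$ with
\begin{equation}\label{holes}
|X_i|+|Y_i|\ge n-o(n)\qquad\text{and}\qquad e_{G_i}(X_i,Y_i)=o(n^2).
\end{equation}
These $2m$ sets divide $V$ into $4^m$ Venn regions, some of which may be empty. We may assume that the proportion of vertices in each region converges. The regions with positive limit form a probability space to which Lemma~\ref{tree} applies.

\begin{claim}\label{halves}
We have $m=2$, and there is a partition $V=A\cup B$ into parts of size $n/2+o(n)$ such that $G_1$ contains all but $o(n^2)$ of the pairs meeting $B$, and $G_2$ contains all but $o(n^2)$ of the pairs meeting $A$.
\end{claim}

\begin{proof}
Suppose that we are not in the exceptional case of Lemma~\ref{tree}. Then some sequence of regions $V_0,\ldots,V_m$ serves every $i\in[m]$ and has a term, say $V_0$, of measure at least $4^{-m}/2>r\beta$. So there are $\Omega(n^{m+1})$ sequences of distinct vertices $v_j\in V_j\setminus T$ with $v_0\notin D$. By \eqref{holes}, all but $o(n^{m+1})$ of them contain a non-edge of each of $G_1,\ldots,G_m$. Add $T$ and any $r-c-1$ further vertices to such a sequence. By Fact~\ref{avoid}, the resulting $r$-set is a clique in none of $G_1,\ldots,G_c$. We obtain $\Omega(n^{r-c+m})$ such $r$-sets, contrary to (P2).

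Thus $m=2$, and there is a partition $V=A\cup B$ into parts of size $n/2+o(n)$ such that $G_1[A]$ and $G_2[B]$ have $o(n^2)$ edges. Consider the triples that are disjoint from $T$ and not contained in $D$. Adding $T$ and $r-c-1$ further vertices as before, we see from (P2) that all but $o(n^3)$ of them are triangles of $G_1$ or $G_2$. Among those with one vertex in $A$ and two in $B$, only $o(n^3)$ are triangles of $G_2$, so all but $o(n^3)$ are triangles of $G_1$. Every pair that meets $B$ and avoids $T$ lies in $\Omega(n)$ triples of this kind. This proves the statement for $G_1$, and the argument for $G_2$ is symmetric.
\end{proof}

\begin{claim}\label{across}
The partition in Claim~\ref{halves} can be chosen so that, in both $G_1$ and $G_2$, every vertex has at least $\beta n/3$ neighbors in the opposite part.
\end{claim}

\begin{proof}
Let $v\in V$. We first show that, in one of $G_1$ and $G_2$, the vertex $v$ has at least $n/10$ neighbors in each part. Otherwise, for each $i\in\{1,2\}$ there is a part $C_i\in\{A,B\}$ with $|N_{G_i}(v)\cap C_i|<n/10$. Take a $(c-1)$-set $T'\supseteq T\cup\{v\}$. Delete $D$, $T'$ and the two sets $N_{G_i}(v)\cap C_i$ from $A$ and $B$. More than $s$ vertices remain in each part. By (P4), some edge of $H_0$ contains $T'$ and a remaining vertex of each part. Its color $i$ is $1$ or $2$ by Fact~\ref{avoid}. So $v$ has a neighbor in $G_i$ among the remaining vertices of $C_i$, a contradiction.

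In the other graph $v$ has degree at least $\beta n$. Hence there is a part in which $v$ has at least $\beta n/2$ neighbors in each of $G_1$ and $G_2$. By Claim~\ref{halves}, the part opposite to $v$ has this property for all but $o(n)$ vertices $v$. Move each exceptional vertex to the other part. The new partition satisfies both claims.
\end{proof}

By symmetry, assume that $|B|\ge|A|$. Let $G^*$ be the graph given by Lemma~\ref{rep} for $H_1$ and $A$. In $G^*$ every vertex has $\Omega(n)$ neighbors in the opposite part, and
\begin{equation}\label{dense}
e_{G^*}(X,Y)=\Omega(n^2)\qquad\text{whenever }X\subseteq V\text{ and }Y\subseteq B\text{ have size }\Omega(n).
\end{equation}
In particular, $G^*[B]$ has a subgraph of minimum degree $\Omega(n)$. So it contains a path $P$ with exactly $|B|-|A|+1=o(n)$ vertices. Let $x,y$ be its ends, where $x=y$ if $|A|=|B|$. Put $B_0=(B\setminus V(P))\cup\{x\}$, so that $|B_0|=|A|$.

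The graph $G^*$ has a perfect matching between $A$ and $B_0$. Indeed, otherwise Hall's theorem gives nonempty sets $X\subseteq A$ and $Y\subseteq B_0$ with $|X|+|Y|>|A|$ and no edge between them. The degree condition forces both sets to have size $\Omega(n)$, contrary to \eqref{dense}.

For $a\in A$, let $b(a)$ be its partner in this matching, except that $b(a)=y$ if its partner is $x$. Define a digraph on $A$ by drawing an arc from $a$ to $a'\ne a$ whenever $b(a)a'$ is an edge of $G^*$. The map $b$ is a bijection onto $(B\setminus V(P))\cup\{y\}$, so all in-degrees and out-degrees are $\Omega(n)$. By \eqref{dense}, there are $\Omega(n^2)$ arcs from $X$ to $Y$ for any sets $X,Y\subseteq A$ of size $\Omega(n)$. So this digraph is Hamiltonian by Remark~\ref{hole}. Inserting the matching partners and the path $P$ turns its Hamiltonian cycle into a Hamiltonian cycle of $G^*$. Since $G^*$ is represented in $H_1$, we obtain a Hamiltonian Berge-cycle of color $1$. This contradiction proves Theorem~\ref{strong}.\qed

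\bigskip\noindent{\it Proof of Theorem \ref{main} and Corollary \ref{cor}:} Fix an integer $d\ge0$. Let $p$ now be such that $\lambda=p\binom{n-c}{r-c}=\Theta(\log n)$ and
\[
\binom nc\frac{\lambda^de^{-\lambda}}{d!}\longrightarrow\mu\in(0,\infty).
\]
Consider a fixed number $j$ of distinct $c$-sets. Only $O(n^{r-c-1})$ of the $r$-sets contain two of them, and with probability $1-O(\log n/n)$ none of these is an edge of $H^r(n,p)$. Independently of this event, the numbers of other edges containing the $j$ sets are independent binomial variables with means $\lambda-o(1)$. So the probability that each of the $j$ sets lies in at most $d$ edges is $(1+o(1))(\lambda^de^{-\lambda}/d!)^j$, uniformly in the choice of the sets. By the method of factorial moments \cite{JLR}, the number of $c$-sets lying in at most $d$ edges is asymptotically Poisson with mean $\mu$. Hence
\[
\Pr\bigl(\delta_c(H^r(n,p))\ge d+1\bigr)\longrightarrow e^{-\mu}.
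\]
For $d=0$ and $\lambda=c\log n+x$ we have $\mu=e^{-x}/c!$. For $d=c$ and $\lambda=c\log n+c\log\log n+x$ we have $\mu=c^ce^{-x}/(c!)^2$.

Give the $r$-sets independent uniform labels in $[0,1]$ and add them in increasing order. This generates the process, and every $H^r(n,p)$ is one of its stages. Letting $x\to-\infty$ in the case $d=0$ shows that the hypergraph $H_0$ of Theorem~\ref{strong} a.a.s.\ has $\delta_c(H_0)=0$. Thus a.a.s.\ every stage $H(t)$ with $\delta_c(H(t))\ge1$ contains $H_0$. Theorem~\ref{strong} now gives the sufficiency of both degree conditions in Theorem~\ref{main}, and the coloring in the introduction gives their necessity. That coloring also shows that $\delta_c\ge1$ is necessary for every $c$-edge coloring to have a monochromatic spanning component. Corollary~\ref{cor} follows from the two limits above.\qed

\end{document}
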